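\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathsf D}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
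\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Extreme imaginary parts in the spectra of nearly Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $H+P$, where $H$ is an $n\times n$ real or complex Wigner matrix and $P$ is a deterministic matrix of bounded rank with no eigenvalue near the unit circle. O'Rourke and Wood proved that, apart from finitely many outliers, these eigenvalues lie within $n^{-1+\eps}$ of the real line. We show that their largest imaginary part is $(\kappa+o(1))\frac{\log n}{n}$ for an explicit constant $\kappa$, and we find the exponent of its upper tail. We also show that the largest imaginary parts converge to a Poisson process, with a centering that does not depend on the law of the entries. This second result holds for all such fixed perturbations if $H$ is complex, and for all real or symmetric ones if $H$ is real. The rank one case proves the Gumbel law conjectured by Fyodorov, Khoruzhenko and Poplavskyi for the GUE, and shows that it is universal.
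\end{abstract}
\maketitle

\section{Introduction and notation}

The eigenvalues of a Hermitian matrix $H$ are real. How much of this property survives when we add an arbitrary matrix $P$? Write $\Re P:=(P+P^*)/2$ and $\Im P:=(P-P^*)/2\ii$. The eigenvalues of $H+P$ lie within $\|\Im P\|$ of the real line, and for deterministic matrices this cannot be improved; see Kahan \cite{K}. Much more is true when $H$ is random and $P$ has low rank.

\begin{theorem}[O'Rourke--Wood \cite{OW}]\label{thm:ow}
Let $H_n$ be a normalized real symmetric Wigner matrix satisfying the moment condition {\bf C0} of \cite{OW}. Let $P_n$ be deterministic, with bounded rank and norm, and with eigenvalues bounded away from the unit circle. Let $\eps>0$. Almost surely, for large $n$, each eigenvalue $\theta$ of $P_n$ with $|\theta|>1$ produces an outlier of $H_n+P_n$ at $\theta+1/\theta+o(1)$, and all other eigenvalues $\lambda$ satisfy $|\Im\lambda|\le n^{-1+\eps}$ and $|\Re\lambda|\le2+n^{-2/3+\eps}$.
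\end{theorem}

The outliers were located in \cite{OR}, and their fluctuations were found by Rochet \cite{R}. This paper is about the other eigenvalues.

\begin{question}\label{q}
What are the exact size and the limiting law of the largest imaginary part among the eigenvalues that are not outliers?
\end{question}

Earlier work on Question \ref{q} concerns mostly $P=\ii\gamma uu^*$, a model of chaotic scattering in which the imaginary parts are resonance widths. For Gaussian $H$ there are exact formulas \cite{FS,FK,Ko}. For Wigner matrices, Dubach and Erd\H os \cite{DE} obtained bounds with a loss of $n^\eps$ that remain valid as $\gamma\to1$, and showed that the outlier has separated once $\gamma>1+n^{-1/3+\eps}$. The closest work is that of Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP}, who computed the mean density of the imaginary parts for the GUE. They predicted the scale $\log n/n$ for fixed $\gamma\ne1$, and conjectured that the largest imaginary part then has Gumbel statistics \cite[Section 2, Remark 1]{FKP}. To our knowledge this conjecture has remained open even for the GUE, and the factor $n^\eps$ has not been removed for general Wigner matrices. We address both problems for perturbations of any fixed rank.

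\subsection{Random matrix models}
Let $\F=\R$ if $\beta=1$ and $\F=\C$ if $\beta=2$.

\begin{definition}[Wigner matrix]
Let $\xi\in\F$ and $\zeta\in\R$ be centered random variables with finite moments of all orders, with $\E|\xi|^2=1$ and $\E\zeta^2>0$, and with $\E\xi^2=0$ if $\beta=2$. A \emph{Wigner matrix} is an $n\times n$ Hermitian matrix $H$ whose entries $H_{ik}$, $i\le k$, are independent, with $\sqrt nH_{ik}$ distributed as $\xi$ for $i<k$ and as $\zeta$ for $i=k$.
\end{definition}

For $\beta=1$ this includes the matrices of Theorem \ref{thm:ow}.

\begin{definition}[Condition {\bf P}]
The deterministic matrices $P_n$ satisfy condition {\bf P} if $P_n=U_nQ_nU_n^*$, where $r$ is fixed, $U_n\in\F^{n\times r}$ has orthonormal columns, and $Q_n\in\C^{r\times r}$ converges to a matrix $Q$ with no eigenvalue of modulus one.
\end{definition}

Every subsequence of the perturbations in Theorem \ref{thm:ow} has a further subsequence of this form: let the columns of $U_n$ span a space containing the ranges of $P_n$ and $P_n^*$.

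Fix a closed neighborhood $\mathcal E=\{z:\dist(z,[-2,2])\le\delta_0\}$ containing none of the points $\theta+1/\theta$, where $\theta$ is an eigenvalue of $Q$ with $|\theta|>1$. We denote by
$$y_1\ge y_2\ge\cdots$$
the numbers $n\Im\lambda$, where $\lambda$ runs over the eigenvalues of $H+P_n$ in $\mathcal E$, with multiplicity. The lower half-plane is treated by replacing $P_n$ with $P_n^*$.

\subsection{Notation}
Throughout, $L:=\log n$, and a point of the upper half-plane $\C^+$ is written $z=E+\ii\eta$, with $y:=n\eta$. We let $\mu_1,\dots,\mu_n$ be the eigenvalues of $H$, and put $G(z):=(H-z)^{-1}$ and $m_n(z):=\frac1n\tr G(z)$. The Stieltjes transform of the semicircle law is $\msc$. For $E=2\cos\phi$ with $0\le\phi\le\pi$ we put $m_E:=\msc(E+\ii0)=-e^{-\ii\phi}$, and we put $m_E:=\mp1$ for $\pm E>2$.

The letters $c,C$ denote positive constants, and $D$ denotes an arbitrarily large one. An event holds with \emph{overwhelming probability} if it fails with probability $O(n^{-D})$ for every $D$. We write $a\prec b$ if, for each $\eps>0$, $|a|\le n^\eps b$ with overwhelming probability. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are the spectral and Frobenius norms.

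\section{Main results}

\subsection{The sharp bound}
For $|m|=1$ and $v\in\C^r$, put $p:=(I+mQ)v$ and $q:=(I+\bar mQ)v$. Define $\sD_2(p,q):=\|p\|^2$ and
$$\sD_1(p,q):=\tfrac12\Big(3\|p\|^2-\|q\|^2+\sqrt{(\|p\|^2+\|q\|^2)^2-4|q^{\mathrm T}p|^2}\Big).$$
By Cauchy--Schwarz, $\sD_1\ge\sD_2$, and $\sD_2>0$ for $v\neq0$. Let $\kappa=\kappa(Q)$ be the positive part of
\begin{equation}\label{eq:kappa}
\max\Big\{\frac2\beta\,\frac{v^*(\Im Q)v}{\sD_\beta(p,q)}\ :\ |m|=1,\ \Im m\ge0,\ \|v\|=1\Big\}.
\end{equation}
Thus $\kappa>0$ exactly when $\Im Q$ has a positive eigenvalue.

\begin{example}
If $Q=\diag(\theta_1,\dots,\theta_r)$, then $\kappa=\frac2\beta\max_j(\Im\theta_j)_+/(1-|\theta_j|)^2$. Indeed, $\sD_\beta\ge\sum_j(1-|\theta_j|)^2|v_j|^2$, with equality when $v=e_j$ and $m=-\bar\theta_j/|\theta_j|$.
\end{example}

\begin{theorem}[Size of the largest imaginary part]\label{thm:size}
Let $H$ be a Wigner matrix, let $P_n$ satisfy condition {\bf P}, and fix $b>0$. If $b<\kappa$, then $\Prob(y_1\ge b\log n)\to1$. If $b>\kappa$, then
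$$\lim_{n\to\infty}\frac{\log\Prob(y_1\ge b\log n)}{\log n}=1-\frac b\kappa,$$
where the right side is $-\infty$ if $\kappa=0$. In particular, if $\kappa>0$, then $y_1/\log n\to\kappa$ in probability.
\end{theorem}

Passing to subsequences and applying the Borel--Cantelli lemma gives the following.

\begin{corollary}
In Theorem \ref{thm:ow}, the bound $n^{-1+\eps}$ can be replaced by $(2\bar\kappa+\eps)\frac{\log n}n$, where $\bar\kappa<\infty$ is the largest value of $\kappa(Q)$ and $\kappa(Q^*)$ over the limit points $Q$ of $(Q_n)$.
\end{corollary}

The assumption on the unit circle cannot be dropped; see Remark \ref{rem:crit}.

\subsection{Fluctuations of the largest imaginary parts}\label{sec:fluct}
We say that $Q$ is of \emph{bulk type} if $\kappa>0$ and the maximum in \eqref{eq:kappa} is not attained at $m=\pm1$. The second requirement is usually automatic.

\begin{lemma}\label{lem:bulk}
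Suppose $\kappa>0$. Then $Q$ is of bulk type if $\beta=2$, and also if $\beta=1$ and $Q$ is real or $Q=Q^{\mathrm T}$.
\end{lemma}

\begin{theorem}[Poisson and Gumbel limits]\label{thm:gumbel}
Let $H$ be a Wigner matrix, and let $P_n=U_nQU_n^*$ satisfy condition {\bf P}, with $Q$ of bulk type. There are numbers $b_n=\kappa\log n+O(\log\log n)$, depending only on $Q$ and $\beta$, such that for every fixed $k$,
$$\Big(\frac{y_1-b_n}\kappa,\dots,\frac{y_k-b_n}\kappa\Big)$$
converges in distribution to the $k$ largest points of a Poisson process on $\R$ with intensity $e^{-s}ds$. In particular, $\Prob(y_1\le b_n+\kappa s)\to\exp(-e^{-s})$.
\end{theorem}

The centering is defined in \eqref{eq:bn}. In rank one it has a closed form.

\begin{corollary}[Rank one]\label{cor:one}
Let $P_n=\theta u_nu_n^*$, where $u_n\in\F^n$ is any deterministic unit vector, $\theta=|\theta|e^{\ii\varphi}$, $0<\varphi<\pi$, and $|\theta|\notin\{0,1\}$. Then Theorem \ref{thm:gumbel} holds with
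$$\kappa=\frac{2\Im\theta}{\beta(1-|\theta|)^2},\qquad b_n=\kappa\Big(\log n-\frac32\log\log n+\log c_\theta\Big),$$
$$c_\theta=\frac1{\sqrt{2\pi\beta}}\Big(\frac{\sin\varphi}\kappa\Big)^{3/2}\Big(1+\frac{(1-|\theta|)^2}{4|\theta|\sin^2\varphi}\Big)^{\beta/2-1}.$$
\end{corollary}

For the GUE and $\theta=\ii\gamma$, this proves the Gumbel conjecture of \cite{FKP}. In that case $\kappa=\gamma/(1-\gamma)^2$ and $c_\theta=(4\pi\kappa^3)^{-1/2}$, in agreement with the heuristic eigenvalue count in \cite[Section 2]{FKP}.

\begin{remark}
One case of Question \ref{q} under condition {\bf P} is only partly answered. If $H$ is real, $Q$ is neither real nor symmetric, and \eqref{eq:kappa} is attained at $m=\pm1$, then we obtain Theorem \ref{thm:size} but no limit law. We also do not treat the critical window $|\theta|=1+O(n^{-1/3})$ studied in \cite{DE,FKP}.
\end{remark}

\subsection{Outline}
The eigenvalues depend on $H$ only through $U_n^*G(z)U_n$. In Section \ref{sec:comp} we show that $U_n$ may be replaced by an independent Gaussian matrix, even in events of polynomially small probability. Gaussian behavior of eigenvectors was proved by a dynamical method in \cite{BY}, and small probabilities were compared in \cite{EX} and, for eigenvector entries, in \cite{Os}. Our argument is different: we keep $H$ fixed and differentiate along a rotation of $U_n$. It uses the cumulant expansion \cite{KKP} and a parity observation in the spirit of \cite{AEKYY}.

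In Section \ref{sec:trace} we control $m_n$ at height $\log n/n$ by loop equations. This method was used for local laws in \cite{BMP}, for mesoscopic central limit theorems in \cite{HK}, and for Wigner matrices on the microscopic scale in \cite{BH}. Theorem \ref{thm:size} is proved in Section \ref{sec:size} by exponential tilting of the Gaussian weights; this is a local relative of the large deviation theory for spectral measures in \cite{GNR}. The results of Section \ref{sec:fluct} are proved in Section \ref{sec:gumbel}. The appendices contain the deterministic lemmas.

\section{Comparison with Gaussian weights}\label{sec:comp}

We use one external result on random matrices.

\begin{theorem}[Isotropic law; Theorems 2.12 and 2.15 and Remark 2.6 from \cite{AEKYY}]\label{thm:iso}
Fix $c,C>0$, and let $v,w$ be deterministic unit vectors. Then $v^*G(z)w-\msc(z)v^*w\prec y^{-1/2}$ simultaneously for $|E|\le C$ and $n^{-1+c}\le\eta\le C$. The same quantity is $\prec n^{-1/3}$ simultaneously for $2+n^{-1/2}\le|E|\le C$ and $0<\eta\le C$.
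\end{theorem}

In \cite{AEKYY} the variances in each row sum to one, which we arrange by multiplying $H$ by a scalar $1+O(1/n)$. The entries need not be identically distributed there, so the bounds also hold, uniformly, if we change the signs of some entries.

Let $\Sy$ be the space of complex $r\times r$ matrices if $\beta=2$, and of complex symmetric ones if $\beta=1$. Let $\Sy_+:=\{Y\in\Sy:\Im Y\ge0\}$. For $V\in\F^{n\times r}$, put $Y_V(z):=V^*G(z)V\in\Sy_+$. The spectral theorem and Cauchy--Schwarz give
\begin{equation}\label{eq:lip}
\|Y_V(z')-Y_V(z)\|\le2\|Y_V(z)\|\,|z'-z|/\eta\qquad\text{if }|z'-z|\le\eta/2.
\end{equation}
In particular, halving $\eta$ at most doubles $\|Y_V\|$. Hence Theorem \ref{thm:iso} yields
\begin{equation}\label{eq:bdd}
v^*G(z)w\prec1\qquad\text{for }|E|\le3,\ 1/n\le\eta\le1.
\end{equation}
By the resolvent expansion, changing one entry of $H$ (and its mirror image) by an amount $\prec n^{-1/2}$ changes $v^*G(z)w$ by $\prec n^{-1/2}$, uniformly in the change.

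Write $U=U_n$. Since $\det(H+P_n-z)=\det(H-z)\det(I+Q_nY_U(z))$, the eigenvalues in $\C^+$ are the zeros of $\det(I+Q_nY_U(z))$. By Theorem \ref{thm:iso} and the choice of $\mathcal E$, with overwhelming probability those in $\mathcal E\cap\C^+$ lie in
$$\mathcal S:=\{z:|E|\le2+n^{-1/2},\ 0<y\le n^{1/10}\}.$$

Let $X\in\F^{n\times r}$ be independent of $H$, with independent centered $\F$-valued Gaussian entries of variance $1/n$. Then
\begin{equation}\label{eq:YX}
Y_X(z)=\frac1n\sum_{j=1}^n\frac{x_jx_j^*}{\mu_j-z},
\end{equation}
where $x_1,\dots,x_n$ are independent standard Gaussian vectors in $\F^r$, independent of $H$.

\begin{lemma}[Comparison]\label{lem:comp}
Fix $k,C,D$, and let $N\le n^C$ and $L^{-C}\le\delta\le1$. For $a\le N$, let $\mathcal K_a\subset\Sy^k$, and let $z_{a1},\dots,z_{ak}$ be points as in \eqref{eq:bdd}. Let $\mathcal A_V(\delta)$ be the event that $(Y_V(z_{al}))_{l\le k}$ is within distance $\delta$ of $\mathcal K_a$ for some $a$. Then, for large $n$,
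$$\Prob(\mathcal A_U(0))\le(1+n^{-1/3})\Prob(\mathcal A_X(\delta))+n^{-D},$$
and the same holds with $U$ and $X$ interchanged.
\end{lemma}

We first record the cumulant expansion. Write $H=\sum_\alpha H_\alpha\Delta_\alpha$ in real coordinates, where $\Delta_\alpha$ is $e_ie_i^*$ or $ae_ie_k^*+\bar ae_ke_i^*$, with $i<k$ and $a\in\{1,\ii\}\cap\F$. Let $\partial_\Delta$ be the derivative in direction $\Delta$, and let $\partial_\alpha:=\partial_{\Delta_\alpha}$. If $\alpha$ belongs to the entry $(i,k)$, Taylor expansion about $H_{ik}=0$ gives
\begin{multline}\label{eq:cum}
\E H_\alpha\Psi=\E[H_\alpha^2]\,\E\partial_\alpha\Psi+\frac12\sum_{\alpha',\alpha''}\E[H_\alpha H_{\alpha'}H_{\alpha''}]\,\E\partial_{\alpha'}\partial_{\alpha''}\Psi\\
+O\Big(\E\big[(|H_{ik}|+n^{-1/2})^4\sup|\partial^3\Psi|\big]\Big).
\end{multline}
Here $\alpha',\alpha''$ and the third derivatives belong to the same entry, and the supremum is over values of that entry between $0$ and $H_{ik}$. Off the diagonal, $\E H_\alpha^2$ equals the variance $\sigma_\alpha^2$ of the same coordinate in the GOE or GUE. All our functions $\Psi$ and their derivatives are deterministically $O(n^C)$, so a bound $\prec\Psi_0$ can be integrated to give $n^\eps\E\Psi_0+n^{-D}$.

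\begin{proof}[Proof of Lemma \ref{lem:comp}]
\emph{Step 1: smoothing.} Let $d_a$ be the distance to $\mathcal K_a$, mollified at scale $\delta/8$, as a function of the $a$-th tuple of matrices. Put
$$\Sigma:=\sum_a\exp\big(L^2(\tfrac12-d_a/\delta)\big),\qquad F:=\frac\Sigma{1+\Sigma}.$$
Then $F\ge1-n^{-D}$ on $\mathcal A_V(0)$, and $F\le n^{-D}$ off $\mathcal A_V(\delta)$. Each derivative of $F$ of fixed order, in directions of maximum norm at most one, is at most $L^{O(1)}F$. In particular $\log F$ is $L^{O(1)}$-Lipschitz in the maximum norm.

Let $\Phi(H,V)$ be $F$ evaluated at $(Y_V(z_{al}))_{a,l}$, where $V$ is a deterministic matrix with orthonormal columns. By \eqref{eq:bdd}, derivatives of $\Phi$ of fixed order in directions $vw^*+wv^*$, with $v,w$ deterministic unit vectors, are $\prec\Phi(H,V)$. This remains true if the derivative is evaluated after changing one entry by $\prec n^{-1/2}$. We write $O^*(t)$ for a quantity bounded by $n^\eps t\,(\E\Phi(H,V)+n^{-D})$ for every $\eps>0$.

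\emph{Step 2: rotation.} Any two such matrices $V,V'$ are related by $V'=e^AV$, where $A$ is anti-Hermitian over $\F$, with rank at most $2r+1$ and norm at most $\pi$. We claim that
\begin{equation}\label{eq:rot}
\frac d{dt}\Big|_{t=0}\E\Phi(H,e^{tA}V)=O^*(n^{-1/2}),
\end{equation}
uniformly in $V$ and $A$. Since $\Phi(H,e^{tA}V)=\Phi(e^{-tA}He^{tA},V)$, the left side equals $\sum_\alpha\E H_\alpha\partial_{[\Delta_\alpha,A]}\Phi$. Apply \eqref{eq:cum}. The Gaussian covariance $\sum_\alpha\sigma_\alpha^2\Delta_\alpha\otimes\Delta_\alpha$ is invariant under conjugation by $e^{tA}$, so
$$\sum_\alpha\sigma_\alpha^2\,\partial_\alpha\partial_{[\Delta_\alpha,A]}\Phi=0.$$
If $\alpha$ belongs to $(i,k)$, then $[\Delta_\alpha,A]$ is a sum of at most two terms. One is $\|Ae_k\|(e_iw^*+we_i^*)$, where $w$ is a unit multiple of $Ae_k$, and the other is obtained by exchanging $i$ and $k$. Moreover $\sum_k\|Ae_k\|\le\sqrt n\|A\|_2\le C\sqrt n$. Hence the remainders in \eqref{eq:cum}, and all remaining terms with $i=k$, contribute $O^*(n^{-1/2})$. The other terms involve third moments, which are $O(n^{-3/2})$. So it suffices to prove, for fixed $k$ and $w$, that
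\begin{equation}\label{eq:third}
\sum_{i\ne k}|\E\Xi_i|=O^*(\sqrt n),\qquad\Xi_i(H,V,w):=\partial_{\alpha'}\partial_{\alpha''}\partial_{e_iw^*+we_i^*}\Phi(H,V),
\end{equation}
where $\alpha',\alpha''$ belong to $(i,k)$.

\emph{Step 3: parity.} Put $\nu_i:=|e_i^*w|+\|V^*e_i\|$, so that $\sum_i\nu_i^2\le C$. There are $O(n^{1/4})$ indices with $\nu_i>n^{-1/8}$, and for these we use $\E\Xi_i=O^*(1)$. For any other $i$, let $S:=I-2e_ie_i^*$. Each of the three directions in $\Xi_i$ changes sign under conjugation by $S$, provided $w$ is replaced by $Sw$. Therefore
$$\Xi_i(SHS,V,w)=-\Xi_i(H,SV,Sw).$$
Replacing $(V,w)$ by $(SV,Sw)$ changes every resolvent entry in $\Xi_i$ by $\prec\nu_i$. Thus
$$\E\Xi_i(SHS,V,w)=-\E\Xi_i(H,V,w)+O^*(\nu_i).$$

On the other hand, we can pass from $H$ to $SHS$ by changing the signs of $n-1$ entries, one at a time. A sign change preserves the first two moments. By Taylor expansion, each step therefore changes $\E\Phi$ and $\E\Xi_i$ by at most $n^{-3/2+\eps}(\E\Phi+n^{-D})$, with $\Phi$ evaluated at the current matrix. The bound for $\E\Phi$ shows that $\E\Phi+n^{-D}$ changes by at most a factor $2$ along the way. The bound for $\E\Xi_i$ then gives
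$$\E\Xi_i(SHS,V,w)=\E\Xi_i(H,V,w)+O^*(n^{-1/2}).$$
Hence $\E\Xi_i=O^*(\nu_i+n^{-1/2})$. Since $\sum_i\nu_i\le C\sqrt n$, this proves \eqref{eq:third} and \eqref{eq:rot}.

\emph{Step 4: conclusion.} By \eqref{eq:rot} and Gronwall's inequality, the quantities $\E\Phi(H,V)+n^{-D}$ for different $V$ agree up to a factor $1+n^{-1/2+\eps}$. Condition on $X$ and take $V=X(X^*X)^{-1/2}$. Since $\|X^*X-I\|\prec n^{-1/2}$, we have $\|Y_X-Y_V\|\prec n^{-1/2}$ at all the points $z_{al}$. So $\log\Phi(H,X)-\log\Phi(H,V)\prec n^{-1/2}$, and the lemma follows from Step 1.
\end{proof}

\section{The trace of the resolvent at logarithmic height}\label{sec:trace}

Let $|E|\le3$ and $1\le y\le n^{1/5}$, and put
$$Z=Z(z):=y(1+zm_n+m_n^2)=y(m_n-\msc)(m_n-1/\msc).$$
Suppose that $\Psi$ and its first three derivatives in any one entry are $\prec\Psi_0$, uniformly on the segments in \eqref{eq:cum}. Apply \eqref{eq:cum} to $1+zm_n=\frac1n\sum_\alpha H_\alpha\tr(\Delta_\alpha G)$. By \eqref{eq:bdd}, the third moments, the remainders and the diagonal variances contribute at most $n^{-1/2+\eps}\E\Psi_0+n^{-D}$. The Gaussian part is computed from
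$$\sum_\alpha\sigma_\alpha^2\tr(\Delta_\alpha G)^2=nm_n^2+\Big(\frac2\beta-1\Big)m_n',\qquad\sum_\alpha\sigma_\alpha^2\tr[\Delta_\alpha G]\,\Delta_\alpha=\frac{2}{\beta n}G,$$
where $\tr(\Delta_\alpha G)^2$ means the trace of the square. We obtain the loop equation
\begin{equation}\label{eq:loop}
\E Z\Psi=-\Big(\frac2\beta-1\Big)\eta\,\E m_n'\Psi+\frac{2y}{\beta n^2}\E\partial_{G(z)}\Psi+O(n^{-1/4}\E\Psi_0+n^{-D}).
\end{equation}
Here $\partial_\Delta$ is extended complex linearly in $\Delta$.

\begin{lemma}\label{lem:tail}
Fix $c,\lambda,D>0$. For large $n$, $cL\le y\le n^{1/5}$ and all $t>0$, we have $\Prob(|Z|\ge t)\le C(e^{-\lambda t}+n^{-D})$.
\end{lemma}
\begin{proof}
Let $\langle Z\rangle:=(1+|Z|^2)^{1/2}$ and $g:=(1+e^{\lambda(t-\langle Z\rangle)})^{-1}$, and take $\Psi=\bar Zg$. Since $|(G^2)_{ik}|\le\|G^*e_i\|\|Ge_k\|\prec1/\eta$, the derivatives of $m_n$ in one entry are $\prec1/y$, and those of $Z$ are $\prec1$. So we may take $\Psi_0=\langle Z\rangle g$. We also have $\eta|m_n'|\le|m_n|$, and $|\partial_Gm_n|,|\partial_G\bar m_n|\le|m_n|/\eta^2$. Thus \eqref{eq:loop} gives
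$$\E|Z|^2g\le C\,\E\big[(1+|m_n|)^2(1+|Z|)g\big]+Cn^{-D}.$$
Now $(1+|m_n|)^2\le C(1+|Z|/y)$ and $y\to\infty$. Hence $\E(|Z|^2-C')g\le Cn^{-D}$ for a constant $C'$. On $\{|Z|^2\le C'+1\}$ we have $g\le Ce^{-\lambda t}$, so $\E g\le C(e^{-\lambda t}+n^{-D})$. Finally, $g\ge1/2$ when $|Z|\ge t$.
\end{proof}

Take $t=\delta y$ with $\delta>0$ fixed and $\lambda$ large. It follows that $|Z|\le\delta y$ with overwhelming probability. Since $m_n\in\C^+$ and $1/\msc\notin\C^+$, we have $|m_n-1/\msc|\ge|m_n-\msc/|\msc|^2|$, and $|\msc|\to1$ as $z$ approaches $[-2,2]$. A net argument and a diagonal argument now give $\delta_n\to0$ for which the event
\begin{equation}\label{eq:Omega}
\Omega:=\big\{|m_n(z)-m_E|\le\delta_n\text{ whenever }|E|\le2+2n^{-1/2},\ \delta_nL\le y\le n^{1/5}\big\}
\end{equation}
holds with overwhelming probability.

Let $\omega_0:=\ii$, and let $\omega_1,\dots,\omega_r$ lie in a fixed compact subset of $\C^+$. Define
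\begin{equation}\label{eq:X}
\begin{split}
\cX&:=-y\sum_{k=1}^r\Re\int_\ii^{\omega_k}\big(m_n(E+\eta\omega)-m_E\big)d\omega,\\
\Theta&:=y\oint|m_n(E+\eta\omega)-m_E|\,|d\omega|,
\end{split}
\end{equation}
where the last integral is over a fixed circle in $\C^+$ surrounding $\ii$ and the compact set. Then $|\cX|\le C\Theta$. On $\Omega$ we have $\Theta=o(y)$ for $z\in\mathcal S$ with $y\ge cL$. With $c_0:=-r$ and $c_1=\dots=c_r:=1$, put
$$\tau:=-\frac1\beta\sum_{k,l=0}^rc_kc_l\log|\omega_l-\bar\omega_k|.$$

\begin{lemma}\label{lem:clt}
Let $|E|\le2-c$ and $cL\le y\le CL$. Then $\E e^{\lambda\Theta}\mathbf 1_\Omega\le C_\lambda$ for every $\lambda$. Let $\cX',\tau'$ be defined from a second such point $z'$ and points $\omega_k'$, with $|E-E'|\ge L^2/n$. Then, uniformly in these parameters and locally uniformly in $t,t'\in\R$,
$$\E e^{\ii t\cX+\ii t'\cX'}=e^{-(t^2\tau+t'^2\tau')/2}+o(1).$$
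\end{lemma}
\begin{proof}
Let $w=E+\eta\omega$, with $\omega$ in a compact subset of $\C^+$. Since $|m_n-1/\msc|\ge c$ at $w$, we have $y|m_n(w)-m_E|\le C|Z(w)|+1$. On $\Omega$ the left side is also at most $L$. The first claim follows from Lemma \ref{lem:tail} and Jensen's inequality.

Up to a constant, $\cX=\sum_kc_k\log|\det(H-z_k)|$ with $z_k=E+\eta\omega_k$. Apply \eqref{eq:loop} at $w$, with $\Psi=e^{\ii t\cX+\ii t'\cX'}$ and $\Psi_0=1$. We have
$$\partial_{G(w)}\cX=\frac n2\sum_kc_k\Big(\frac{m_n(w)-m_n(z_k)}{w-z_k}+\frac{m_n(w)-m_n(\bar z_k)}{w-\bar z_k}\Big).$$
On $\Omega$, Cauchy's estimate shows that the first quotient and $m_n'(w)$ are $o(1/\eta)$. The second quotient is $(2\ii\Im m_E+o(1))/(w-\bar z_k)$. Similarly $\partial_{G(w)}\cX'=O(n/|E-E'|)=o(n/\eta)$. Also $m_n-1/\msc=2\ii\Im m_E+o(1)$. Therefore
$$\E\big[y(m_n(w)-m_E)\Psi\big]=\frac{\ii t}\beta\sum_k\frac{c_k}{\omega-\bar\omega_k}\,\E\Psi+o(1).$$
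Integrate this identity, and its conjugate with $(t,t')$ negated, as in \eqref{eq:X}. The result is $\E\cX\Psi=\ii t\tau\E\Psi+o(1)$, that is, $\partial_t\E\Psi=-t\tau\E\Psi+o(1)$. The same holds for $t'$, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:size}}\label{sec:size}

\subsection{The rate function}
For $Y\in\Sy_+$ and $\Im m\ge0$, define
$$J_m(Y):=\sup_{\delta>0}\tr(Y-m)(\Im Y+\delta)^{-1}(Y-m)^*.$$
For $|E|\le2$, put $\cI(E,Y):=\frac\beta2J_{m_E}(Y)$, and put $h(Y):=\det(I+QY)$. The function $\cI$ is lower semicontinuous. Its sublevel sets are compact, because $J_m(Y)\ge\|Y-m\|^2/\|Y\|$. We call $(E,Y)$ \emph{interior} if $|E|<2$ and $\Im Y>0$. The next lemma is proved in Appendix \ref{app:var}.

\begin{lemma}\label{lem:var}
We have $\cI\ge1/\kappa$ on $\{h=0\}$. If $\kappa>0$, the infimum of $\cI$ over the interior points of $\{h=0\}$ is $1/\kappa$. If $Q$ is of bulk type, then $\cZ:=\{(E,Y):h(Y)=0,\ \cI(E,Y)=1/\kappa\}$ is a nonempty compact set of interior points.
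\end{lemma}

To a pair $(m_0,Y_0)$ with $\Im m_0>0$ and $B:=\Im Y_0>0$ we associate the matrices
$$\Gamma:=(Y_0-m_0)B^{-1},\qquad T:=\Gamma-\ii=(\Re Y_0-m_0)B^{-1},$$
and the functions
\begin{align*}
K(t)&:=\frac{(t-T)^*(t-T)}{t^2+1}\qquad(t\in\R),\\
\Lambda(m,Y)&:=2\Re\tr\Gamma^*(Y-m)-\tr\Gamma(\Im Y)\Gamma^*,\\
\Upsilon(\omega)&:=m_0+(\ii-T)(\omega-T)^{-1}(Y_0-m_0).
\end{align*}
We call $\Upsilon$ the \emph{profile} of the pair. For an interior point $(E_0,Y_0)$ we use the pair $(m_{E_0},Y_0)$.

The matrix $T$ is similar to $B^{-1/2}(\Re Y_0-m_0)B^{-1/2}$, so its eigenvalues lie in the lower half-plane. Hence $K$ and $K^{-1}$ are bounded and positive. The matrices $T+T^*$ and $T^*T$ have entries in $\F$, and so does $K$. Note that $\Upsilon(\ii)=Y_0$ and $\Lambda(m_0,Y_0)=J_{m_0}(Y_0)$. We also have
\begin{equation}\label{eq:prof}
(\omega-T)\Im\Upsilon(\omega)(\omega-T)^*=(\Im\omega)(\ii-T)B(\ii-T)^*+(\Im m_0)|\omega-\ii|^2I.
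\end{equation}
To check this, write $\Upsilon(\omega)=\Re Y_0+\omega B-(\omega^2+1)(\omega-T)^{-1}B$ and multiply out, using $TB=\Re Y_0-m_0$. Both sides equal $(\Im\omega)(B+TBT^*)+(\Im m_0)(|\omega|^2+1)I$.

For real $t$, \eqref{eq:prof} says that $\Im\Upsilon(t)=(\Im m_0)K(t)^{-1}$. Since $\Upsilon-m_0$ is analytic in $\C^+$ and vanishes at infinity,
\begin{equation}\label{eq:cauchy}
\Upsilon(\omega)=m_0+\frac{\Im m_0}\pi\int_\R\frac{K(t)^{-1}-I}{t-\omega}\,dt.
\end{equation}

\subsection{A change of measure}
In this subsection $Y=Y_X$. We condition on $H\in\Omega$, and write $\Prob_H$ and $\E_H$ for the conditional law. Let $z\in\mathcal S$ with $y\ge cL$, and put $t_j:=(\mu_j-E)/\eta$. All estimates are uniform for $(m_0,Y_0)$ in a compact set of pairs.

Let $\tilde\Prob$ be the law under which the $x_j$ in \eqref{eq:YX} are independent centered Gaussian vectors with covariances $K(t_j)^{-1}$. Since $x^*K(t)x=\|x-\Gamma x/(t+\ii)\|^2$,
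$$\sum_jx_j^*(I-K(t_j))x_j=y\big(2\Re\tr\Gamma^*Y(z)-\tr\Gamma(\Im Y(z))\Gamma^*\big).$$
Let $\omega_1,\dots,\omega_r\in\C^+$ be the eigenvalues of $T^*$. Then $\tr\Gamma^*=\sum_k(\omega_k-\ii)$, and so
$$\frac12\sum_j\log\det K(t_j)=\sum_{j,k}\log\frac{|t_j-\omega_k|}{|t_j-\ii|}=\cX-y\Re(m_E\tr\Gamma^*),$$
with $\cX$ as in \eqref{eq:X}. Consequently
\begin{equation}\label{eq:rn}
\frac{d\Prob_H}{d\tilde\Prob}=\exp\Big(-\frac\beta2y\,\Lambda(m_E,Y(z))-\beta\cX\Big),\qquad\cX=o(y).
\end{equation}

If $\psi(t)=O(t^{-2})$ is rational with no real poles, then
\begin{equation}\label{eq:sum}
\frac1y\sum_j\psi(t_j)=\frac1{2\pi\ii}\oint\psi(\omega)m_n(E+\eta\omega)\,d\omega=\frac{\Im m_E}\pi\int_\R\psi+o(1).
\end{equation}
Here the contour surrounds the poles of $\psi$, and we replaced $m_n$ by $m_E$ above the real axis and by $\bar m_E$ below it.

Now let $\frac12\le\Im\omega\le2$ and $|\Re\omega|\le L^{25}$. Apply \eqref{eq:sum} to $(K(t)^{-1}-I)/(t-\omega)$, with a contour of bounded length on which this function is bounded. By \eqref{eq:cauchy},
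\begin{equation}\label{eq:mean}
\tilde\E Y(E+\eta\omega)=\Upsilon(\omega)+O(|m_E-m_0|)+o(1).
\end{equation}
If $m_E=m_0$ and $\omega=\ii$, the error is $O(\Theta/y)$. Since $\sum_j|t_j-\omega|^{-2}\le Cy$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\tilde\Prob\big(\|Y(E+\eta\omega)-\tilde\E Y(E+\eta\omega)\|\ge t\big)\le Ce^{-cy\min(t,t^2)}.
\end{equation}
The same bound holds under $\Prob_H$, where the mean is $m_n(E+\eta\omega)I$.

\begin{lemma}[Large deviations]\label{lem:ld}
Let $\mathcal C\subset[-2,2]\times\Sy_+$ be closed, and let $0<a<\inf_{\mathcal C}\cI$. There are $R,\delta>0$ such that, on $\Omega$ and for large $n$,
$$\Prob_H\big(\|Y(z)\|\ge R\text{ or }\dist((E,Y(z)),\mathcal C)\le\delta\big)\le e^{-ay}.$$
\end{lemma}
\begin{proof}
Fix $a'$ with $a<a'<\inf_{\mathcal C}\cI$. By \eqref{eq:bern}, $\Prob_H(\|Y(z)\|\ge R)\le e^{-a'y}$ for large $R$, so we may assume that $\mathcal C$ is compact. Let $(E_1,Y_1)\in\mathcal C$, and use the pair $(m_0,Y_0)=(m_{E_1}+\ii t,Y_1+\ii t)$ with $t>0$. Then $\Lambda(m_{E_1},Y_1)\ge\Lambda(m_0,Y_0)=J_{m_0}(Y_0)$, which exceeds $2a'/\beta$ for small $t$. By continuity and \eqref{eq:rn}, $(E,Y(z))$ lies in a small neighborhood of $(E_1,Y_1)$ with probability at most $e^{-a'y+o(y)}$. Finitely many such neighborhoods cover $\mathcal C$.
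\end{proof}

Distant parts of the spectrum are almost independent. For an interval $\Delta\subset[-2-n^{-1/2},2+n^{-1/2}]$, define $Y^\Delta$ by replacing $x_jx_j^*$ with $I$ in \eqref{eq:YX} whenever $\dist(\mu_j,\Delta)>L^{16}/n$. If $E\in\Delta$, the coefficients $1/(n(\mu_j-z))$ of the replaced terms are at most $L^{-16}$ in modulus. By \eqref{eq:Omega} at height $L^{16}/n$, the sum of their squared moduli is $O(L^{-16})$. Bernstein's inequality and a net argument show that, with overwhelming probability,
\begin{equation}\label{eq:trunc}
\|Y^\Delta(z)-Y(z)\|\le L^{-6}\qquad\text{for all }E\in\Delta,\ cL\le y\le CL.
\end{equation}
Given $H$, the functions $Y^\Delta$ for intervals more than $2L^{16}/n$ apart are independent.

\subsection{The upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Let $0<a<1/\kappa$. Choose a grid of $O(nL^2)$ points in $\mathcal S\cap\{y\ge bL\}$ such that each point of this region is within $\eta/L$ of a grid point $z$. Take $R$ and $\delta$ from Lemma \ref{lem:ld} for $\mathcal C=\{h=0\}$, which is allowed by Lemma \ref{lem:var}. Suppose there is an eigenvalue in the region. By \eqref{eq:lip} and $Q_n\to Q$, at some grid point either $\|Y_U(z)\|\ge R+1$, or $Y_U(z)$ is within $o(1)$ of $\{h=0\}\cap\Sy_+$. Lemmas \ref{lem:comp} and \ref{lem:ld} give
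$$\Prob(y_1\ge bL)\le CL^2n^{1-ab}+n^{-D}.$$
This proves the upper bound. The same argument applies to the zeros of $h(Y_X(z))$ in $\mathcal S$.

For the lower bound, let $\kappa>0$, $a>1/\kappa$ and $b'>b$. By Lemma \ref{lem:var}, there is an interior point $(E_0,Y_0)$ with $h(Y_0)=0$ and $\cI(E_0,Y_0)<a$. Let $\Upsilon$ be its profile. The rational function $h\circ\Upsilon$ vanishes at $\ii$ but not at infinity. So it has no zero on some small circle around $\ii$ contained in $\{\Im\omega>\max(b/b',1/2)\}$.

Let $\mathcal F$ consist of $\ii$ and a fine finite net of this circle. Put $y=b'L$, and let $\mathcal B_E(\delta)$ be the event that
$$\|Y(E+\eta\omega)-\Upsilon(\omega)\|\le\delta\qquad\text{for all }\omega\in\mathcal F.$$
If $\delta$ and the mesh are small, then by \eqref{eq:lip} and Rouch\'e's theorem, $\mathcal B_E(4\delta)$ for $Y=Y_U$ implies $y_1\ge bL$.

Now take $Y=Y_X$ and $|E-E_0|\le1/L$. By \eqref{eq:mean} and \eqref{eq:bern}, $\tilde\Prob(\mathcal B_E(\delta))\to1$. By \eqref{eq:rn}, $\Prob_H(\mathcal B_E(\delta))\ge e^{-ay}$ if $\delta$ is small. Choose $\lfloor nL^{-21}\rfloor$ such energies, spaced $L^{20}/n$ apart. By \eqref{eq:trunc}, used for intervals of length $L^2/n$ around them, and independence, one of the events $\mathcal B_E(3\delta)$ occurs with probability at least
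$$1-\exp(-n^{1-ab'-o(1)})-n^{-D}.$$
Apply Lemma \ref{lem:comp}, and let $a\downarrow1/\kappa$ and $b'\downarrow b$. This gives the lower bound for both $b<\kappa$ and $b>\kappa$.
\end{proof}

\begin{remark}\label{rem:crit}
Suppose instead that $Q$ has an eigenvalue $\theta\in\C^+$ with $|\theta|=1$. Take $Y_0=-\theta^{-1}I$, and take $m_{E_0}$ close to $-1/\theta$ with $h(m_{E_0}I)\ne0$. Then $\cI(E_0,Y_0)$ is arbitrarily small. The proof of the lower bound shows that, for every $b$, with probability tending to one there is an eigenvalue with $bL\le n\Im\lambda\le2bL$. So no bound of order $\log n/n$ holds.
\end{remark}

\section{Proof of results in Section \ref{sec:fluct}}\label{sec:gumbel}

Lemma \ref{lem:bulk} is proved in Appendix \ref{app:var}. In this section $Q_n=Q$ is of bulk type, $Y$ is $Y_U$ or $Y_X$, and $f(z):=h(Y(z))$. We will need the following lemma, proved in Appendix \ref{app:simple}.

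\begin{lemma}\label{lem:simple}
Let $\Upsilon$ be the profile of a point of $\cZ$. Then $h\circ\Upsilon$ has a simple zero at $\ii$, and no other zero in $\{\Im\omega\ge1\}\cup\{\infty\}$.
\end{lemma}

By the upper bound of Section \ref{sec:size}, there is a sequence $\eps_n\to0$, with $\eps_n\ge L^{-1/2}$, for which the following holds in both models: with probability $1-o(1)$, $f$ has no zero in $\mathcal S$ with $y\ge(\kappa+\eps_n/2)L$. For $j=1,2$, put
$$\cW_j:=\{z\in\mathcal S:|y-\kappa L|\le j\eps_nL\}.$$

\subsection{The shape of an extreme eigenvalue}
We call $z\in\cW_2$ \emph{$\delta$-regular} if $\|Y(z)\|\le R$ and one of the following holds. Either $|f(z)|>1/L$, or there is $(E_0,Y_0)\in\cZ$, with profile $\Upsilon$, such that $|E-E_0|\le\delta$ and
$$\|Y(E+\eta\omega)-\Upsilon(\omega)\|\le\delta\qquad\text{for }\tfrac12\le\Im\omega\le2,\ |\Re\omega|\le L^{25}.$$

\begin{lemma}\label{lem:reg}
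There are $R>0$ and $\delta_n'\to0$ such that the following holds in both models. For each interval $\Delta$ of length at most $L^{21}/n$, with probability at least $1-n^{-1}e^{-\sqrt L}$, all $z\in\cW_2$ with $E\in\Delta$ are $\delta_n'$-regular.
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to bound the probability of failure by $n^{-1-c(\delta)}$ for each small fixed $\delta$. Let $\delta'$ be much smaller than $\delta^2$, and fix a finite $\delta'$-net of $\cZ$. Discretize $z$ with mesh $\eta L^{-30}$ and $\omega$ with mesh $L^{-30}$. This leaves $L^{O(1)}$ pairs $(z,\omega)$. By \eqref{eq:lip}, a failure implies one of the following for such a pair:
\begin{enumerate}
\item $\|Y(z)\|\ge R-1$;
\item $\|Y(z)\|\le R$, $|f(z)|\le2/L$, and $\dist((E,Y(z)),\cZ)\ge\delta'$;
\item $(E,Y(z))$ is within $2\delta'$ of a point of the net, whose profile $\Upsilon$ satisfies $\|Y(E+\eta\omega)-\Upsilon(\omega)\|\ge\delta/2$.
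\end{enumerate}
Take $Y=Y_X$, and recall that $y=(\kappa+o(1))L$. The first event has probability $O(n^{-2})$ for large $R$, by \eqref{eq:bern}. The second has probability at most $n^{-1-c}$ by Lemma \ref{lem:ld}, because the infimum of $\cI$ over $\{h=0,\ \dist(\cdot,\cZ)\ge\delta'/2\}$ exceeds $1/\kappa$. By \eqref{eq:rn}, \eqref{eq:mean} and \eqref{eq:bern}, the third has probability at most
$$\exp\big(-y(1/\kappa-C\delta'+c\delta^2)+o(y)\big)+n^{-D}\le n^{-1-c(\delta)}.$$
These bounds persist when the events are enlarged by $1/L$. Lemma \ref{lem:comp} therefore transfers them to $Y_U$.
\end{proof}

From now on, regular means $\delta_n'$-regular. By Lemma \ref{lem:simple} and compactness,
$$|h(\Upsilon(\omega))|\ge c\min(1,|\omega-\ii|)\qquad\text{for }\Im\omega\ge1-c,$$
uniformly over $\cZ$. Suppose that $z$ is regular and $|f(z)|\le1/L$. Rouch\'e's theorem and Cauchy's estimate give the following description.

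\begin{enumerate}
\item[(R)] The function $f$ has a simple zero $z_0$ near $z$. Every $z'\in\cW_2$ with $|E'-E|\le L^{25}/n$ and $|f(z')|\le1/L$ satisfies $|z'-z_0|\le C\eta|f(z')|$. On the disk $|z'-z_0|\le C\eta/L$, the function $f$ is injective, $(E',Y(z'))=(E_0,Y_0)+o(1)$, and $\eta f'(z')=(h\circ\Upsilon)'(\ii)+o(1)$.
\end{enumerate}

Let $\chi(E,Y)\ge0$ be a continuous function that equals $|(h\circ\Upsilon)'(\ii)|^2$ near $\cZ$, where $\Upsilon$ is the profile of $(E,Y)$. We take it supported in a compact set of interior points on which $dh\ne0$. For $\cR\subset\cW_2$, define
$$\cN(\cR):=\frac{L^6}\pi\int_\cR\eta^{-2}\chi(E,Y(z))\,\mathbf 1\{|f(z)|\le L^{-3}\}\,dE\,d\eta.$$
By (R) and the area formula, on a regular region $\cN$ is a smoothed count of the zeros. Each zero contributes a mass $1+o(1)$ lying within distance $C/(nL^2)$ of it, and there is no other mass.

\subsection{The intensity}
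Let $Y=Y_X$, $H\in\Omega$, $z\in\cW_2$, and let $(E,Y_0)$ be in the support of $\chi$. We compute the density $\varrho_z(Y_0)$ of $Y(z)$ under $\Prob_H$. It is taken with respect to Lebesgue measure on $\Sy$, whose real dimension we call $d$. We use the law $\tilde\Prob$ of the pair $(m_E,Y_0)$.

For Hermitian $\Xi_1,\Xi_2\in\F^{r\times r}$, put
$$N(t):=K(t)^{-1/2}\,\frac{t\Xi_1+\Xi_2}{t^2+1}\,K(t)^{-1/2}.$$
Under $\tilde\Prob$, the variable $\sqrt y\tr(\Xi_1\Re Y(z)+\Xi_2\Im Y(z))$ has the law of $y^{-1/2}\sum_jg_j^*N(t_j)g_j$, where the $g_j$ are independent standard Gaussian vectors. Here $\|N(t)\|\le C\|\Xi\|$. By \eqref{eq:sum}, the variance is
\begin{equation}\label{eq:cov}
\frac2{\beta y}\sum_j\tr N(t_j)^2=\frac{2\Im m_E}{\beta\pi}\int_\R\tr N(t)^2dt+o(\|\Xi\|^2).
\end{equation}
The main term is a positive definite form in $\Xi=(\Xi_1,\Xi_2)$, and the central limit theorem applies. By concavity of the logarithm, the characteristic function has modulus at most
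$$\prod_j\big(1+c\tr N(t_j)^2/y\big)^{-1/4}\le(1+C\|\Xi\|^2/y)^{-cy}.$$
By Fourier inversion, the density of $\sqrt y(Y(z)-\tilde\E Y(z))$ is therefore uniformly within $o(1)$ of the centered Gaussian density with this covariance form. Let $g(E,Y_0)>0$ be the value of the latter at zero. Since $\tilde\E Y(z)=Y_0+O(\Theta/y)$, \eqref{eq:rn} yields
\begin{equation}\label{eq:dens}
\varrho_z(Y_0)=y^{d/2}g(E,Y_0)\,e^{-y\cI(E,Y_0)}e^{-\beta\cX}\big(1+o(1)+O(\Theta/\sqrt y)\big).
\end{equation}

Let $\tau=\tau(E,Y_0)$ be the variance in Lemma \ref{lem:clt}, and define the deterministic measures
\begin{align*}
d\nu_n&:=\frac{L^6}\pi\mathbf 1\{|h(Y_0)|\le L^{-3}\}\,\chi\,g\,e^{\beta^2\tau/2}\,dY_0\,dE,\\
d\rho_n&:=ny^{d/2-2}e^{-y\cI}d\nu_n\,dy.
\end{align*}
We write $\rho_n(\cR)$ for the mass of $\{z\in\cR\}$. On the support of $\nu_n$ we have $\cI\ge1/\kappa-o(1)$. So the part of $\cW_2$ above an interval of length $L^{O(1)}/n$ has mass at most $n^{-1+o(1)}$.

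\begin{lemma}\label{lem:lln}
If $\cR\subset\cW_2$ is deterministic and $\rho_n(\cR)=O(1)$, then $\E_H\cN(\cR)-\rho_n(\cR)\to0$ in probability.
\end{lemma}
\begin{proof}
By \eqref{eq:dens}, on $\Omega$ we have $\E_H\cN(\cR)=\int_\cR\mathcal Y\,d\rho_n$, where
$$\mathcal Y=e^{-\beta\cX-\beta^2\tau/2}\big(1+o(1)+O(\Theta/\sqrt y)\big).$$
By Lemma \ref{lem:clt}, all moments of $\mathcal Y\mathbf 1_\Omega$ are bounded, and $\E(\mathcal Y-1)(\mathcal Y'-1)\mathbf 1_\Omega=o(1)$ when $|E-E'|\ge L^2/n$. The remaining pairs have $\rho_n\otimes\rho_n$-measure $o(1)$. Hence $\mathbf 1_\Omega\int_\cR(\mathcal Y-1)d\rho_n\to0$ in mean square.
\end{proof}

Since $dh\ne0$ on the support of $\chi$, we may use $h$ as a local complex coordinate. It follows that $\nu_n$ converges to a finite measure $\nu$ on $\{h=0\}$, with a continuous density that is positive near $\cZ$. Put $\hat\nu(y):=\int e^{-y\cI}d\nu$. Because $yL^{-3}\to0$, and the integrals concentrate near $\cZ$, we have $\int e^{-y\cI}d\nu_n=(1+o(1))\hat\nu(y)$ uniformly on $\cW_2$.

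The minimum of the smooth function $\cI$ on the support of $\nu$ is $1/\kappa$. Hence, as $y\to\infty$,
$$y^{-C}\le e^{y/\kappa}\hat\nu(y)\le C,\qquad\hat\nu(y+t)/\hat\nu(y)\to e^{-t/\kappa},$$
and the last ratio is at most $e^{-t/\kappa}$ for $t\ge0$. Define $b_n$ as the largest solution of
\begin{equation}\label{eq:bn}
n\kappa\,b_n^{d/2-2}\,\hat\nu(b_n)=1.
\end{equation}
Then $b_n=\kappa L+O(\log L)$. By dominated convergence, for $j=1,2$ and $s\in\R$,
\begin{equation}\label{eq:mass}
\rho_n\big(\cW_j\cap\{y\ge b_n+\kappa s\}\big)\to e^{-s}.
\end{equation}

\subsection{The Poisson limit}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
We first prove the conclusion for the zeros of $f=h\circ Y_X$ in $\mathcal S$. Fix $s_0\in\R$; we only consider heights $y\ge b_n+\kappa s_0$. Divide the real axis periodically into blocks of length $L^{20}/n$ separated by gaps of length $L^{17}/n$.

Consider the part of $\cW_2\cap\{y\ge b_n+\kappa s_0-1\}$ above the $2/n$-neighborhood of the gaps. Averaging over translations of the partition, we may assume that its $\rho_n$-measure is $O(L^{-3})$. By Lemmas \ref{lem:reg} and \ref{lem:lln} and Markov's inequality, with probability $1-o(1)$ no zero of the heights considered lies above the $1/n$-neighborhood of the gaps.

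For a block $\Delta$, define
$$\mathsf y_\Delta:=\sup\{y:z\in\cW_1,\ E\in\Delta,\ |h(Y^\Delta(z))|\le L^{-4}\},$$
with $\sup\emptyset=-\infty$. Given $H$, these variables are independent. Let $\cR^+_{\Delta,s}$ and $\cR^-_{\Delta,s}$ be obtained from the rectangle $\{z\in\cW_1:E\in\Delta,\ y\ge b_n+\kappa s\}$ by enlarging it (within $\cW_2$) and shrinking it by $1/(nL)$. By Lemma \ref{lem:reg}, (R) and \eqref{eq:trunc}, outside an event of probability $2n^{-1}e^{-\sqrt L}$ we have
$$(1-o(1))\,\cN(\cR^-_{\Delta,s})\le\mathbf 1\{\mathsf y_\Delta\ge b_n+\kappa s\}\le(1+o(1))\,\cN(\cR^+_{\Delta,s}).$$
There are at most $n$ blocks, and $\cN(\cR^\pm_{\Delta,s})\le L^{O(1)}$ always. So the exceptional events contribute $o(1)$ in expectation to the sum over $\Delta$. Lemma \ref{lem:lln} and \eqref{eq:mass} now give, for each $s\ge s_0$,
$$\sum_\Delta\Prob_H(\mathsf y_\Delta\ge b_n+\kappa s)\to e^{-s}\qquad\text{in probability}.$$
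The largest term tends to zero in probability, because $\E_H\cN(\cR^+_{\Delta,s})\le n^{-1+o(1)}$ on $\Omega$ by \eqref{eq:dens}. Apply the Poisson limit theorem for independent rare events, conditionally on $H$. It shows that the points $(\mathsf y_\Delta-b_n)/\kappa$ converge on $(s_0,\infty)$ to a Poisson process of intensity $e^{-s}ds$. By (R) and \eqref{eq:trunc}, with probability $1-o(1)$ the $\mathsf y_\Delta$ in this range are the heights of the zeros, up to errors $o(1)$. This proves the claim for $Y_X$.

It remains to pass to $Y_U$. Fix $s_1\ge\dots\ge s_k$. In either model, with probability $1-o(1)$ all of $\cW_2$ is regular. Then the zeros in $\cW_2$ are simple and at least $L^{25}/n$ apart. Take a grid in $\cW_1$ of mesh $\eta L^{-4}$.

Suppose that, in one model, the $l$-th largest height of a zero is at least $b_n+\kappa s_l$ for all $l\le k$. By \eqref{eq:lip}, there are grid points $z_1,\dots,z_k$, mutually at least $1/n$ apart, such that
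$$n\Im z_l\ge b_n+\kappa s_l-1/L,\qquad\|Y(z_l)\|\le R,\qquad|f(z_l)|\le L^{-3}.$$
Apply Lemma \ref{lem:comp}, with $\delta=L^{-3}$, to the union over all such $k$-tuples. With at least the same probability, up to $o(1)$, the other model has such a tuple with $|f(z_l)|\le CL^{-3}$. By (R), it then has $k$ distinct zeros with heights at least $b_n+\kappa s_l-2/L$. This argument works in both directions, and the limit law is continuous. The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Here $r=1$ and $d=2$, and $Q$ is of bulk type by Lemma \ref{lem:bulk}. The only zero of $h$ is $Y_0=-1/\theta$. Write $B=\Im Y_0$, $\sigma=\Im m_E$, and $J=J_{m_E}(Y_0)=|1+\theta m_E|^2/\Im\theta$. Then
$$|Y_0-m_E|^2=BJ,\qquad|\ii-T|^2=(J+4\sigma)/B,\qquad\Im T=-\sigma/B.$$
It follows that
$$|\Upsilon'(\ii)|^2=\frac{B^2J}{J+4\sigma},\qquad e^{\beta\tau}=\frac{|\ii-T|^2}{4|\Im T|}=1+\frac J{4\sigma}.$$
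The covariance matrix in \eqref{eq:cov} is
$$\frac{2\sigma}{\beta\pi}\int_\R\begin{pmatrix}t^2&t\\t&1\end{pmatrix}\frac{dt}{|t-T|^4}.$$
Its determinant is $B^4/(\beta\sigma)^2$, so $g=\beta\sigma/(2\pi B^2)$. Hence, near $\cZ$,
$$d\nu=|\Upsilon'(\ii)|^2g\,e^{\beta^2\tau/2}dE=\frac{\beta J}{8\pi}\Big(1+\frac J{4\sigma}\Big)^{\beta/2-1}dE.$$
With $E=2\cos\phi$, we have
$$J=\frac{1+|\theta|^2-2|\theta|\cos(\phi-\varphi)}{|\theta|\sin\varphi}.$$
This is minimal at $\phi=\varphi$, where $\beta J/2=1/\kappa$ and $\partial_\phi^2J=2/\sin\varphi$. Laplace's method gives $\kappa y^{-1}\hat\nu(y)\sim c_\theta(\kappa/y)^{3/2}e^{-y/\kappa}$. So the solution of \eqref{eq:bn} is within $o(1)$ of the stated $b_n$.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lem:var} and \ref{lem:bulk}}\label{app:var}

Let $\Im m>0$ and $\|p\|<\|q\|$, and put $w:=(q-p)/(m-\bar m)$. We claim that
\begin{equation}\label{eq:min}
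\min\{J_m(Y):Y\in\Sy,\ \Im Y>0,\ (Y-m)w=p\}=\frac{4(\Im m)\sD_\beta(p,q)}{\|q\|^2-\|p\|^2}.
\end{equation}
We use the identity
\begin{equation}\label{eq:cay}
(Y-\bar m)^*(Y-\bar m)-(Y-m)^*(Y-m)=4(\Im m)\Im Y.
\end{equation}
It shows that $S=(Y-m)(Y-\bar m)^{-1}$ maps $\{Y\in\Sy:\Im Y>0\}$ onto $\{S\in\Sy:\|S\|<1\}$, and that
$$J_m(Y)=4(\Im m)\big(\tr(I-S^*S)^{-1}-r\big).$$
The constraint becomes $Sq=p$. Let $s:=\|p\|/\|q\|$. If $\beta=2$ or $r=1$, then $\|S\|\ge s$, and $S=pq^*/\|q\|^2$ is optimal. This gives \eqref{eq:min}.

Now let $\beta=1$ and $r\ge2$. After a unitary congruence $S\mapsto V^{\mathrm T}SV$, the constraint reads $Se_1=ae_1+a'e_2$, where $a=|q^{\mathrm T}p|/\|q\|^2$ and $a'=\sqrt{s^2-a^2}$. The function
$$\tr(I-S^*S)^{-1}=\frac12\tr\begin{pmatrix}I&S\\S^*&I\end{pmatrix}^{-1}$$
is convex. It is invariant under $S\mapsto\bar S$ and under conjugation by $\diag(1,1,-1,\dots,-1)$. So we may take $S=\left(\begin{smallmatrix}a&a'\\a'&t\end{smallmatrix}\right)\oplus0$ with $t$ real. For the $2\times2$ block,
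$$2\tr(I-S^2)^{-1}=\sum_\pm\Big(\frac1{1\pm a}+\frac{(1+s^2\pm2a)/(1\pm a)^2}{1\pm t-a'^2/(1\pm a)}\Big).$$
The two denominators involving $t$ are positive exactly when $\|S\|<1$, and their sum is $2(1-s^2)/(1-a^2)$. By Cauchy--Schwarz, the minimum over $t$ of $\tr(I-S^2)^{-1}-2$ is
$$\frac{3s^2-1+\sqrt{(1+s^2)^2-4a^2}}{2(1-s^2)}.$$
This proves \eqref{eq:min}.

\begin{proof}[Proof of Lemma \ref{lem:var}]
We have $h(Y)=0$ if and only if $YQv=-v$ for some unit vector $v$. With $m=m_E$, $w=-Qv$ and $p,q$ as in \eqref{eq:kappa}, this says that $(Y-m)w=p$. In that case $(Y-\bar m)w=q$, and $\sigma:=v^*(\Im Q)v=w^*(\Im Y)w\ge0$.

Apply \eqref{eq:min} and \eqref{eq:cay} to $(m+\ii\delta,Y+\ii\delta)$. This leaves $p$ and $w$ unchanged, and replaces $q$ by $q+2\ii\delta w$. We get
$$J_m(Y)\ge\frac{\sD_\beta(p,q+2\ii\delta w)}{\sigma+\delta\|w\|^2}.$$
Letting $\delta\to0$ gives $J_m(Y)\ge\sD_\beta(p,q)/\sigma$, and hence $\cI\ge1/\kappa$.

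Conversely, let $\Im m>0$, and let $v$ satisfy $\sigma>0$. Then $\|q\|^2-\|p\|^2=4(\Im m)\sigma$. By \eqref{eq:min}, the value $\sD_\beta(p,q)/\sigma$ is attained at an interior point of $\{h=0\}$. The second claim follows by continuity in $m$.

If $\kappa>0$, then $\cZ$ is nonempty and compact, by lower semicontinuity. Each of its points gives a maximizer $(m_E,v)$ in \eqref{eq:kappa}. So for $Q$ of bulk type we have $|E|<2$ on $\cZ$. Finally, if $\Im m>0$ and $(\Im Y)x=0$ with $x\ne0$, then $(Y-m)x\ne0$, so $J_m(Y)=\infty$. Thus $\Im Y>0$ on $\cZ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
Fix $v$ with $\sigma=v^*(\Im Q)v>0$. On the unit circle, $\|p\|^2+\|q\|^2$ and $q^{\mathrm T}p$ are affine functions of $\Re m$, while $\|q\|^2-\|p\|^2=4(\Im m)\sigma$. Hence $\sD_2$ decreases to first order as $m$ moves from $\pm1$ into $\C^+$. This settles the case $\beta=2$.

The same reasoning applies to $\sD_1$ if $|p^{\mathrm T}p|<\|p\|^2$ at $m=\pm1$, since the square root is then smooth. If $Q$ is real, this inequality holds. Otherwise $p$, and hence $v$, would be a multiple of a real vector, which forces $\sigma=0$.

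Finally, let $Q=Q^{\mathrm T}$. The ratio $\sigma/\sD_2$ attains its maximum only at points with $\Im m>0$. For such $m$ it is an increasing function of $\|q\|/\|p\|$, and $q=(I+\bar mQ)(I+mQ)^{-1}p$ is the image of $p$ under a symmetric matrix. By Takagi's factorization, there is a maximizer with $q$ parallel to $\bar p$. At this maximizer $\sD_1=\sD_2$. Since $\sD_1\ge\sD_2$ everywhere, every maximizer of $\sigma/\sD_1$ also maximizes $\sigma/\sD_2$, and so has $\Im m>0$.
\end{proof}

\section{Proof of Lemma \ref{lem:simple}}\label{app:simple}

Let $(E_0,Y_0)\in\cZ$ and $m=m_{E_0}$. We have $h(\Upsilon(\infty))=h(mI)\ne0$; in particular $Y_0\ne mI$. For $\Im Y>0$, cyclicity of the trace shows that also $J_m(Y)=\tr(Y-m)^*(\Im Y)^{-1}(Y-m)$. Since $\Upsilon(\omega)-m=(\omega-T)^{-1}(\ii-T)(Y_0-m)$, the identity \eqref{eq:prof} gives
$$(\Im\omega)\,J_m(\Upsilon(\omega))<J_m(Y_0)\qquad\text{for }\omega\in\C^+\setminus\{\ii\}.$$
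A zero of $h\circ\Upsilon$ with $\Im\omega\ge1$ and $\omega\ne\ii$ would therefore contradict the minimality of $Y_0$.

It remains to show that the zero at $\ii$ is simple. The differential of $J_m$ at $Y_0$ is $\Re\ell$, where $\ell(M):=\tr\Gamma^*(2+\ii\Gamma)M$ is complex linear on $\Sy$. Since $\Upsilon'(\ii)=\ii(2+\ii\Gamma)^{-1}(Y_0-m)$, we have
$$\ell(\Upsilon'(\ii))=\ii J_m(Y_0)\ne0.$$

Let $h_k$, of degree $k\ge1$, be the lowest nonzero homogeneous part of the polynomial $M\mapsto h(Y_0+M)$ on $\Sy$. By minimality, $h(Y_0+tM)\ne0$ for small $t>0$, locally uniformly for $M$ in the half-space $\{\Re\ell<0\}$. By Hurwitz's theorem, $h_k$ has no zero in this half-space. By homogeneity, it has no zero outside $\ker\ell$. Hence $h_k$ is a nonzero multiple of $\ell^k$.

The matrices of rank one in $\Sy$ span $\Sy$, so one of them, say $M$, has $\ell(M)\ne0$. The function $t\mapsto h(Y_0+tM)$ is affine, which forces $k=1$. Thus $(h\circ\Upsilon)'(\ii)$ is a nonzero multiple of $\ell(\Upsilon'(\ii))$, and the proof is complete. \qed

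\end{document}
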